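\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\de}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\K}{K\"{a}hler}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\W}{\Omega}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Solitons induced by homogeneous K\"ahler manifolds]{The structure of K\"ahler-Ricci solitons induced by homogeneous K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

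\begin{abstract}
We determine the structure of the \K-Ricci solitons which admit a holomorphic isometry into an arbitrary homogeneous \K\ manifold, together with the structure of the isometry. The soliton need not be complete or gradient. A steady soliton, and in particular a Ricci-flat submanifold, is flat. A shrinking soliton is locally the product of an affine space and a compact \K-Einstein manifold immersed in a flag manifold. An expanding soliton is semi-flat over a twisted \K-Einstein base, and need not be a product. It follows that all induced solitons are trivial if and only if the ambient manifold is flat or has no flat leaves. This extends theorems of Loi--Mossa and Loi--Mossa--Zuddas. As a tool, we show that in a complete real analytic \K\ manifold every germ of a complex submanifold of constant scalar curvature has a complete continuation.
\end{abstract}

\maketitle

\tableofcontents

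\section{Introduction}

Canonical \K\ metrics are seldom induced by homogeneous ones. This paper studies the case of \emph{\K-Ricci solitons} (KRS). A KRS on a complex manifold $M$ is a pair $(g,X)$, formed by a \K\ metric and a real holomorphic vector field, such that
\begin{equation}\label{krs}
\rho=\lambda\omega+L_X\omega,\qquad \lambda\in\R,
\end{equation}
where $\omega$ and $\rho$ are the \K\ and the Ricci form of $g$. It is \emph{trivial} if $g$ is \K-Einstein (KE). It is \emph{induced} by a \K\ manifold $(S,g_S)$ if there is a holomorphic isometry $\varphi:M\to S$, that is, a holomorphic map with $\varphi^*g_S=g$. Manifolds are connected and finite dimensional, and $\dim M>0$.

Loi and Mossa proved that the solitons induced by a complex space form \cite{LM1} or by a homogeneous bounded domain \cite{LM2} are trivial. They then obtained the following result for flag manifolds of classical or integral type. That restriction was removed by Loi, Mossa and Zuddas.

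\vskip 0.3cm
\noindent{\bf Theorem A} (\cite[Theorem 1.1]{LM3}, \cite[Corollary 1]{LMZ})
{\em Every KRS induced by the \K\ product $\mc\times\W$ of a generalized flag manifold and a homogeneous bounded domain is trivial.}
\vskip 0.3cm

Theorem A fails once a flat factor is allowed, since $\C\times\CP^1$ is itself a non-trivial soliton \cite[Remark 1]{LM3}. It does not cover the homogeneous \K\ manifolds which are not products. It also says nothing on the position of $M$ in the ambient space, or on the Ricci-flat case. On the last point the following is known.

\vskip 0.3cm
\noindent{\bf Theorem B} (\cite{H1,H2,ALL} and \cite{LMZ})
{\em No Ricci-flat metric is induced by $\CP^N$. A Ricci-flat metric induced by the product of a flat space and a homogeneous bounded domain is flat.}
\vskip 0.3cm

Here we treat an arbitrary homogeneous \K\ manifold $S$. The problem is local, so we pass to the universal cover and \emph{assume that $S$ is simply connected}. By the theorem of Dorfmeister and Nakajima \cite{DN} there is a holomorphic fibre bundle
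$$\pi:S\to\W$$
over a homogeneous bounded domain whose fibres, with the induced metric, are \K\ products $\me\times\mc$ of a flat space $\me=\C^k$ and a generalized flag manifold $\mc$. Each of $\W$, $\me$, $\mc$ may be a point. We call the submanifolds $\me\times\{c\}$ of the fibres the \emph{flat leaves} of $S$, and we say that $S$ has no flat leaves if $k=0$.

Our models are the following. Let $(B,\omega_B)$ be a \K\ manifold, possibly a point. Let $\tau$ be a holomorphic map from $B$ to the Siegel space $\mathfrak H_r$ of symmetric $r\times r$ matrices with $\im\tau>0$, where $r\geq0$. For $u\in\C^r$ write $u=v'+\tau v''$ with $v=(v',v'')\in\R^{2r}$. On $B\times\C^r$ consider the semipositive form
\begin{equation}\label{alpha}
\alpha_\tau=\ddb\big(\im u\cdot(\im\tau)^{-1}\im u\big)=\sum_j dv'_j\wedge dv''_j .
\end{equation}
The second equality holds because $\de$ of the potential is $\frac1{2i}\big(2v''\cdot dv'+d(v''\cdot\tau v'')\big)$. The \K\ form $\omega_B+\alpha_\tau$ has Ricci form $\rho_B+\ddb\log\det\im\tau$.

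\vskip 0.3cm
\noindent{\bf Definition.}
{\em The manifold $(B\times\C^r,\omega_B+\alpha_\tau)$ is a \emph{semi-flat soliton} if
\begin{equation}\label{twisted}
\rho_B+\ddb\log\det\im\tau=\lambda\,\omega_B .
\end{equation}
It then satisfies \eqref{krs} with $X=-\frac\lambda2\sum_j(u_j\de_{u_j}+\bar u_j\de_{\bar u_j})$.}
\vskip 0.3cm

If $\tau$ is constant, this is the product of a KE manifold and a flat space. The construction is not new: \eqref{twisted} is a twisted KE equation as in Song--Tian \cite{ST}, and the solitons are \K\ cases of those of Lott \cite{Lo}. Our main result is the following.

\begin{theor}\label{main1}
Let $(g,X)$ be a KRS on $M$ with constant $\lambda$, and let $\varphi:M\to S$ be a holomorphic isometry into a simply connected homogeneous \K\ manifold.
\begin{itemize}
\item[(i)] If $\lambda=0$, then $g$ is flat and $\varphi(M)$ is open in an affine subspace of a flat leaf.
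\item[(ii)] If $\lambda>0$, then $\varphi(M)$ lies in one fibre $\me\times\mc$. There are an affine subspace $A\subset\me$, a compact KE manifold $\hat B$ with Einstein constant $\lambda$ (possibly a point) and a holomorphic isometry $f:\hat B\to\mc$ such that $M$ is locally identified with $A\times\hat B$ and $\varphi$ with $\mathrm{id}\times f$.
\item[(iii)] If $\lambda<0$, then $M$ is locally a semi-flat soliton $B\times\C^r$. The map $\varphi$ sends each $\{b\}\times\C^r$ affinely into a flat leaf, and sends $B\times\{0\}$ to a submanifold orthogonal to the flat leaves.
\end{itemize}
\end{theor}

Taking $X=0$ in (i) and (ii) we obtain a generalization of Theorem B.

\begin{cor}\label{cor1}
A Ricci-flat metric induced by a homogeneous \K\ manifold is flat. A KE submanifold of $S$ with positive Einstein constant lies in one of the flag manifolds $\{u\}\times\mc$.
\end{cor}

For products, the examples of \cite[Remark 1]{LM3} show the only way in which Theorem A can fail.

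\begin{cor}\label{cor2}
Let $S=\me\times S_0$ be a \K\ product, where $S_0$ has no flat leaves, for instance $S_0=\mc\times\W$. Then every KRS induced by $S$ is locally the product of an affine subspace of $\me$ and a KE submanifold of $S_0$.
\end{cor}

We can also say exactly for which ambient spaces the conclusion of Theorem A holds.

\begin{cor}\label{cor3}
All the KRS induced by $S$ are trivial if and only if $S$ is flat or has no flat leaves.
\end{cor}

\begin{remark}\rm
The stronger conclusions of (ii) fail for $\lambda<0$. Let $B=\mathfrak H_1$ with a hyperbolic metric and let $\tau$ be the identity. The resulting Siegel--Jacobi space is homogeneous and is an expanding semi-flat soliton, but it is not locally a product. Moreover, the identity $(1+|z|^2)/(1-|z|^4)=1/(1-|z|^2)$ shows that $z\mapsto(z,z^2)$ is a holomorphic isometry $\C\mathrm H^1\to\CP^1\times\C\mathrm H^1$ with non-constant flag component.
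\end{remark}

\begin{remark}\rm
Theorem \ref{main1} reduces induced solitons to induced solutions of the KE equation, or of \eqref{twisted}, with $\lambda\neq0$. We do not classify those. In particular we do not address whether a flag manifold can induce a KE metric with negative constant; see \cite{ALL,Sa} for this question in $\CP^N$.
\end{remark}

Although (i) and (ii) are local statements, their proofs are global. They rely on the next theorem, which is due to Hulin \cite{H1} for KE submanifolds of $\CP^N$.

\begin{theor}\label{main2}
Let $\varphi:M\to\tilde S$ be a holomorphic isometry from a \K\ manifold of constant scalar curvature into a complete real analytic \K\ manifold. Then there are a complete \K\ manifold $\hat M$ with $\dim\hat M=\dim M$ and holomorphic isometries $\iota:M\to\hat M$ and $\hat\varphi:\hat M\to\tilde S$ such that $\varphi=\hat\varphi\circ\iota$.
\end{theor}

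The proof of Theorem \ref{main1} starts from the idea of \cite{LM1,LM2} of separating the logarithmic and the algebraic terms of the soliton equation. In the presence of flat leaves this no longer suffices, and we need a second transcendence result, Theorem \ref{trans}(ii), proved in Section \ref{sectrans}. Section \ref{secpot} describes the \K\ potentials of $S$. Theorem \ref{main2} is proved in Section \ref{seccont}, and Theorem \ref{main1} and its corollaries in Section \ref{secproofs}.

\section{A technical result on functions of rational type}\label{sectrans}

A real analytic germ at a point $p$ of a complex manifold is of \emph{rational type} if it equals $P_1/P_2$, where $P_2(p)\neq0$ and each $P_i$ is a finite sum of products $f\bar h$ with $f,h$ holomorphic. Thus the $P_i$ belong to the Umehara algebra \cite{Um,CDY}. A germ is of \emph{logarithmic type} if it has the form
$$L=\sum_j c_j\log R_j,$$
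with $c_j\in\R$ and $R_j>0$ of rational type. Choosing a basis of the group generated by the $c_j$, we may and shall assume that \emph{the $c_j$ are linearly independent over $\Q$}. Both classes are stable under holomorphic pull-back, and derivatives of their members are of rational type.

\begin{theor}\label{trans}
Let $R$ be real and of rational type, and let $L=\sum c_j\log R_j$ be of logarithmic type.
\begin{itemize}
\item[(i)] If $R+L$ is pluriharmonic, then so are $R$ and each $\log R_j$.
\item[(ii)] Let $X$ be a real holomorphic vector field and $\lambda\in\R$. If $X(R+L)+\lambda R$ is pluriharmonic, then so is $XL$.
\end{itemize}
\end{theor}

Part (i) is a variant of \cite[Theorem 2.1]{LM2}. Both parts will be proved by studying poles.

Replace $\bar z$ by an independent variable $w$. Let $\mm$ and $\mm'$ be the fields of meromorphic germs in $z$ and in $w$. Functions of rational type then lie in the fraction field of the domain $\mm\otimes\mm'$ (tensor products are over $\C$ unless indicated), and pluriharmonic functions lie in $\mm+\mm'$. Any finite set of elements of this fraction field lies in $\C(Y\times Y')$, where $Y,Y'$ are normal projective models of finitely generated subfields $K\subset\mm$, $K'\subset\mm'$.

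A prime divisor of $Y\times Y'$ is \emph{mixed} if it is not of the form $Z\times Y'$ or $Y\times Z'$. A rational function has no mixed poles if and only if it belongs to $K\otimes K'$. If it has neither mixed zeros nor mixed poles, it is the product of an element of $K$ and an element of $K'$. Since $\mm\otimes\mm'$ is free over $K\otimes K'$, we have $(\mm\otimes\mm')\cap\C(Y\times Y')=K\otimes K'$.

\begin{lem}\label{poles}
Let $R,R_j\in\C(Y\times Y')$, with $R_j\neq0$. Let $\Sigma$ be the union of the mixed poles of $R$ and of the mixed zeros and poles of the $R_j$, and let $I\subset K\otimes K'$ be its ideal. Let $\delta$ be the sum of a derivation of $\mm$ and a derivation of $\mm'$. Suppose that
\begin{equation}\label{eqpoles}
\delta R+\lambda R+\sum_j c_j\,\delta R_j/R_j\in\mm\otimes\mm'.
\end{equation}
Then the ideal $I\cdot(\mm\otimes\mm')$ is $\delta$-stable, and $\delta R_j/R_j\in\mm\otimes\mm'$ for all $j$.
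\end{lem}

\begin{proof}
Choose finitely generated extensions $K_1\supset K$ and $K_1'\supset K'$ such that $K_1\otimes K_1'$ contains $\delta(K\otimes K')$ and the element \eqref{eqpoles}. By generic smoothness, the inverse image $\Sigma_1$ of $\Sigma$ in $\operatorname{Spec}(K_1\otimes K_1')$ is a reduced divisor, with ideal generated by $I$. Let $D_1$ be a component of $\Sigma_1$, lying over the component $D$ of $\Sigma$. A uniformizer $t$ at $D$ is also a uniformizer at $D_1$, and $\delta$ maps $\mathcal O_D$ into $\mathcal O_{D_1}$.

Suppose that $\delta t$ is a unit at $D_1$. If $R$ has a pole of order $m\geq1$ along $D$, then $\delta R$ has a pole of order $m+1$, which no other term of \eqref{eqpoles} can cancel. Otherwise the last sum in \eqref{eqpoles} is the only term with a pole; it does have one, because $\sum c_j\operatorname{ord}_DR_j\neq0$. Both cases are impossible. So $\delta t$ vanishes on $D_1$, which gives the first assertion. It also shows that $\delta R_j/R_j$ is regular along $\Sigma_1$, and this function has no other mixed poles.
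\end{proof}

\begin{proof}[Proof of (i) of Theorem \ref{trans}]
By Lemma \ref{poles}, the non-zero ideal $I\cdot(\mm\otimes\mm')$ is stable under every $\de/\de z_i$. Take a non-zero element $\sum_{l=1}^Na_l\otimes b_l$ of it with $N$ minimal and $a_1=1$. Its derivatives are shorter, so they vanish and all the $a_l$ are constant. The element is therefore a unit. Hence $\Sigma$ is empty, each $R_j$ is a product $a(z)b(w)$, and $\log R_j$ is pluriharmonic.
\end{proof}

Lemma \ref{poles} alone does not give (ii). For $L=\log\im z$ and $X=z^3\de_z+\bar z^3\de_{\bar z}$, the function $XL=z^2+z\bar z+\bar z^2$ has no mixed poles, yet it is not pluriharmonic. We have to look at the poles of $X$ as well.

\begin{proof}[Proof of (ii) of Theorem \ref{trans}]
Write $X=X_1+X_2$, where $X_1$ acts on $\mm$ and $X_2$ on $\mm'$. Put $Q_j=XR_j/R_j$ and $Q=\sum c_jQ_j$. The hypothesis is
\begin{equation}\label{cohom}
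XR+\lambda R+Q=a+b,\qquad a\in\mm,\ b\in\mm',
\end{equation}
and we must show that $Q\in\mm+\mm'$. By Lemma \ref{poles}, $Q_j\in\mm\otimes\mm'$.

\smallskip
\emph{Step 1: reduction to $X$-stable fields.}
Let $R,R_j$ be rational on a product $Y_*\times Y_*'$ of smooth projective varieties. Fix a general point $(y_0,y_0')$. Replace $R$ by
$$R(y,y')-R(y,y_0')-R(y_0,y')+R(y_0,y_0'),$$
and $R_j$ by the analogous multiplicative expression. This affects neither the hypothesis nor the conclusion.

To a general $y\in Y_*$ attach the following list $\Gamma(y)$ of effective divisors:
\begin{itemize}
\item the divisors of zeros and of poles of each $R_j(y,\cdot)$ on $Y_*'$;
\item the closure in $Y_*'\times Y_*'\times\CP^1$ of the graph of $(y_1',y_2')\mapsto R(y,y_1')-R(y,y_2')$.
\end{itemize}
Then $\Gamma$ is a rational map to a product of Chow varieties. Let $K\subset\C(Y_*)$ be the function field of its image, and define $K'$ symmetrically. Two general points have the same image exactly when their functions $R(y,\cdot)$ agree up to an additive constant and their functions $R_j(y,\cdot)$ up to multiplicative constants. By our normalization the functions then coincide. So $R$ and the $R_j$ descend to the fraction field of $K\otimes K'$. We now take for $Y_*,Y_*'$ smooth projective models of $K,K'$, so that $\Gamma$ is birational onto its image.

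We claim that $X_1K\subset K$. Let $\ell:\mm\to K$ be a $K$-linear map with $\ell(1)=0$. Then $\delta=\ell\circ X_1$ is a derivation of $K$. Extend it by zero on $\mm'$ to the fraction field $\mathcal F$ of $K\otimes\mm'$. The $\mathcal F$-linear extension $\mm\otimes_K\mathcal F\to\mathcal F$ of $\ell$ kills $\mathcal F$ and sends $XF$ to $\delta F$ for all $F\in\mathcal F$. Hence $\delta R_j/R_j=\ell(Q_j)\in K\otimes\mm'$ has no mixed poles. It has no poles of the form $Y_*\times Z'$ either, because $\delta$ kills $K'$. So it belongs to $K$. Applying $\ell$ to \eqref{cohom} we find that $\delta R\in K$ too. Thus $\Gamma$ is constant along the trajectories of $\delta$, and $\delta=0$. As $\ell$ is arbitrary, the claim follows.

Likewise $X_2K'\subset K'$. So $X_1,X_2$ are rational vector fields, $a\in K$, $b\in K'$ and $Q_j\in K\otimes K'$. In particular $X$ is tangent to the mixed zeros and poles of the $R_j$. Let $Y$ be the normalization of the closure of the image of $\Gamma$, and define $Y'$ symmetrically. These are models of $K,K'$, and $\Gamma$ is a finite morphism on $Y$.

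\smallskip
\emph{Step 2: the poles of $X$ are transversal.}
Let $X_1$ have a pole of order $m\geq1$ along a prime divisor $Z\subset Y$. Near a general point of $Z$, let $s$ be an equation of $Z$ and put $V=s^mX_1$, a nowhere vanishing holomorphic field. We claim that $V$ is not tangent to $Z$. Suppose that it is. We show that $\Gamma$ is constant along the trajectories of $V$ in $Z$, which contradicts finiteness.

For general $y\in Z$, the divisors in $\Gamma(y)$ are the fibres over $y$ of the closures of the corresponding generic families. Away from the poles of $X_2$, the field $s^mX$ is holomorphic and restricts to $V$ on $Z\times Y_*'$. It is tangent to the mixed zeros and poles of $R_j$. Hence, along a trajectory of $V$ in $Z$, the first divisors of our list are constant outside a fixed divisor of $Y_*'$. By continuity they are constant.

These divisors determine the restriction to $s=0$ of $R_j(y,y_1')/R_j(y,y_2')$, which is therefore killed by $V$. Letting $X$ act on all three variables, we conclude that $s^m\big(Q_j(y,y_1')-Q_j(y,y_2')\big)$ vanishes on $s=0$. So does $s^mH$, where
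$$H=b(y_1')-b(y_2')-Q(y,y_1')+Q(y,y_2')\in K\otimes K'\otimes K'.$$
By \eqref{cohom}, the hypersurface $x=R(y,y_1')-R(y,y_2')$ is invariant under the field $s^m\big(X+(H-\lambda x)\de_x\big)$. Away from a fixed divisor of $Y_*'\times Y_*'\times\CP^1$, this field is holomorphic and restricts to $V$ on $s=0$. So the last divisor of the list is constant as well, and the claim is proved.

Consequently, at a general point of $Z$ there are coordinates $(s,\eta)$ with $Z=\{s=0\}$, $X_1\eta=0$ and $X_1(s^e)=1$, where $e=m+1$. The same holds on $Y'$.

\smallskip
\emph{Step 3: reduction to two variables.}
Suppose that $Q\notin K+K'$. Since $Y$ is normal and projective, $K/\C$ embeds in $\bigoplus_ZK/\mathcal O_Z$, and similarly for $K'$. So there are prime divisors $Z=\{s=0\}\subset Y$ and $Z'=\{t=0\}\subset Y'$ such that, at a general point of $Z\times Z'$, the Laurent expansion of $Q$ has a term $s^{-i}t^{-l}$ with $i,l\geq1$. We call such a term \emph{bipolar}. Its existence does not depend on the coordinates chosen on $Y$ and $Y'$.

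Near that point write $R_j=s^{n_1}t^{n_2}P_1/P_2$, where the $P_i$ are holomorphic and vanish only on mixed zeros or poles of $R_j$. If $X_1$ were regular along $Z$, then $t^NXP_i/P_i$ would be holomorphic for large $N$, and $Q$ would have no bipolar term. Hence $X_1$ has a pole along $Z$, and likewise $X_2$ along $Z'$.

Take the coordinates $(s,\eta)$ and $(t,\eta')$ of Step 2 and fix general values of $\eta,\eta'$. We obtain a bidisc with coordinates $(s,t)$ on which our functions are meromorphic, \eqref{cohom} holds, $Q$ has a bipolar term, and
$$X=\frac{\de}{\de\theta}+\frac{\de}{\de\theta'},\qquad\theta=s^e,\quad\theta'=t^{e'}.$$
Write $e=dp$ and $e'=dp'$ with $p,p'$ coprime. Apart from the axes, every branch at the origin of the divisor of $R_j$ is $X$-invariant, so $\theta-\theta'$ vanishes on it. Thus, up to a holomorphic function,
\begin{equation}\label{Lcorner}
L=\sum_{\zeta^d=1}\gamma_\zeta\log(s^p-\zeta t^{p'})+\gamma\log s+\gamma'\log t
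\end{equation}
for some constants $\gamma_\zeta,\gamma,\gamma'$.

\smallskip
\emph{Step 4: a residue computation.}
On a trajectory $\theta-\theta'=\varepsilon$, equation \eqref{cohom} reads
\begin{equation}\label{period}
d\big(\exp(\lambda\theta')R\big)+\exp(\lambda\theta')\,dL=\exp(\lambda\theta')\big(a(s)+b(t)\big)\,d\theta'.
\end{equation}
Fix $\zeta$ and parametrize its branch by $(s,t)=(\kappa x^{p'},x^p)$, where $\kappa^p=\zeta$. A small circle $|x|=\mathrm{const}$ deforms to loops on the trajectories with $\varepsilon\neq0$ small, and we can make these loops avoid the poles of $R$. Integrate \eqref{period} over them and let $\varepsilon\to0$.

The first term contributes zero. The right hand side contributes $2\pi i$ times
$$p'\operatorname{Res}_{s=0}\big(\exp(\lambda\theta)\,a\,d\theta\big)+p\operatorname{Res}_{t=0}\big(\exp(\lambda\theta')\,b\,d\theta'\big),$$
which does not depend on $\zeta$. On the trajectories we may replace $L$ by $L-\gamma_\zeta\log(\theta-\theta')$, whose differential is holomorphic near our circle. So the second term contributes $2\pi i$ times
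$$pp'\sum_{\xi^d=1}(\gamma_\xi-\gamma_\zeta)+p'\gamma+p\gamma'.$$
Therefore $\gamma_\zeta$ does not depend on $\zeta$, and the sum in \eqref{Lcorner} equals $\gamma_1\log(\theta-\theta')$, which is killed by $X$. Applying $X$ to the other terms of $L$ produces no bipolar term. This contradiction ends the proof.
\end{proof}

\section{\K\ potentials of homogeneous \K\ manifolds}\label{secpot}

Let $G$ be the identity component of the group of holomorphic isometries of $S$. It is transitive on $S$. Bounded holomorphic functions are constant on $\me\times\mc$, so $G$ permutes the fibres of $\pi$ and acts on $\W$. We need the following result of Ishi.

\begin{lem}[{\cite[Theorem 3.1]{LM2}}]\label{ishi}
A homogeneous \K\ metric on a bounded domain has, in the Siegel realization, a potential $\sum\gamma_j\log F_j$ with $\gamma_j>0$ and $F_j$ positive rational functions. In particular it has local potentials of logarithmic type.
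\end{lem}

The next proposition is a metric form of the semidirect structure underlying \cite{DN}. We derive it from the statement quoted in the introduction.

\begin{prop}\label{structure}
Each point of $\W$ has a neighbourhood $U$ with a holomorphic trivialization $\pi^{-1}(U)=U\times\mc\times\C^k$ in which the flat leaves are the sets $\{(x,c)\}\times\C^k$ and
$$\omega_S=\beta+\alpha_\tau .$$
Here $\tau:U\to\mathfrak H_k$ is holomorphic, and $\beta$ is a \K\ form on $U\times\mc$ with local potentials of logarithmic type.
\end{prop}

The form $\alpha=\alpha_\tau$ has a potential of rational type by \eqref{alpha}. It agrees with $\omega_S$ on the flat leaves, and its kernel is their orthogonal complement. Hence $\alpha$ and $\beta$ are globally defined and $G$-invariant.

\begin{proof}
\emph{Step 1: the flag directions.}
The sets $\{u\}\times\mc$ in the fibres are the maximal connected compact analytic subsets of $S$. Collapsing them gives $G$-equivariant holomorphic bundles $S\to N\to\W$, with fibres $\mc$ and $\C^k$. As $N$ is simply connected, the first bundle has structure group $\operatorname{Aut}^0(\mc)$.

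Let $F_j:\mc\to\mathrm P(V_j)$ be the maps defined by the fundamental line bundles. Together they embed $\mc$, and these bundles form a basis of $H^2(\mc,\R)$. Fix a volume element on each $V_j$ and work in a local trivialization of $S\to N$. For $y\in N$, the connected stabilizer $G_y$ is compact and transitive on the fibre $\mc_y$. By the Borel--Weil theorem its Lie algebra $\mathfrak g_y$ acts irreducibly on $V_j$, through $\mathfrak{sl}(V_j)$. So there is a unique $\mathfrak g_y$-invariant positive Hermitian form $h_j(y)$ of determinant one. By uniqueness it is invariant under all the Killing fields of $\mc_y$, so it depends only on the metric of $\mc_y$.

Two cohomologous $G_y$-invariant $(1,1)$-forms on $\mc_y$ coincide. Hence, for suitable constants $c_j$, the form
\begin{equation}\label{betaC}
\beta_\mc=\sum_jc_j\,\ddb\log h_j(y)(F_j,F_j)
\end{equation}
agrees with $\omega_S$ on every $\mc_y$. A change of trivialization lifts locally to holomorphic maps into $\mathrm{SL}(V_j)$. So $\beta_\mc$ is a global $G$-invariant form on $S$.

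The algebra $\mathfrak g_y$ is the kernel of the evaluation map $\mathfrak g\to T_yN$. The line $\R h_j(y)$ is the solution space of the linear equations expressing $\mathfrak g_y$-invariance. Both systems have constant rank, and $\mathfrak g$ acts by holomorphic vector fields. Applying Cramer's rule twice, we get $h_j=h_j'/(\det h_j')^{1/\dim V_j}$, where $h_j'$ has entries of rational type. Thus $\beta_\mc$ has local potentials of logarithmic type.

The closed $(1,1)$-form $\omega_S-\beta_\mc$ restricts to zero on each $\mc_y$. Contract it with a holomorphic coordinate field of $N$ and restrict to $\mc_y$. The result is a closed $(0,1)$-form, hence zero. So $\omega_S-\beta_\mc$ is the pull-back of a closed $G$-invariant $(1,1)$-form $\omega'$ on $N$. On a fibre $\me\times\mc$, in its product trivialization, the $h_j$ are constant. Hence $\omega'$ restricts to the Euclidean form on each fibre $\me$ of $N\to\W$.

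\smallskip
\emph{Step 2: the flat directions.}
Call \emph{horizontal} the $\omega'$-orthogonal complement of the fibres of $N\to\W$ (cf.\ \cite{Sc} for this formalism). The fibre metrics and the Bergman metric of $\W$ define a $G$-invariant metric on $N$. Every invariant tensor has constant norm for it. We shall combine this with the fact that a bounded biharmonic function on $\C^k$ is constant.

Trivialize $N$ as $U\times\C^k$ over a ball $U$, and write $\omega'=\ddb\Phi$. Latin subscripts denote derivatives in the fibre coordinates $u$, and Greek ones derivatives in the coordinates $x$ of $U$. Given $x_0\in U$, we may assume that $\Phi_{i\bar j}(x_0,u)=\delta_{ij}$. Over $x_0$ the horizontal lift of $\de_\nu$ is
$$W_\nu=\de_\nu-\sum_m\Phi_{\nu\bar m}\de_m .$$
The functions $\Phi_{\nu\bar m\bar j}$ are, up to sign, the components of $\bar\de W_\nu$ along the fibre. They are components of an invariant tensor, so they are bounded on the fibre. For the same reason, so is
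$$c_\nu=-i\omega'(W_\nu,\overline W_\nu)=\Phi_{\nu\bar\nu}-\sum_m|\Phi_{\nu\bar m}|^2 .$$

Flatness of the fibres means that $\Phi_{iq\bar j\bar l}=\sum\Phi^{\bar mp}\Phi_{iq\bar m}\Phi_{p\bar j\bar l}$, where $(\Phi^{\bar mp})$ is the inverse of the fibre metric. Applying $\de_\nu$ at $x_0$ gives $\Phi_{\nu iq\bar j\bar l}=0$. So $\Phi_{\nu\bar j\bar l}$ is biharmonic, hence constant. Thus over $x_0$
\begin{equation}\label{lift}
\Phi_{\nu\bar m}=\overline{a_m(u)}+b_m(u),\qquad a_m\text{ linear},\quad b_m\text{ holomorphic}.
\end{equation}
In particular $\Phi_{\bar\nu iq\bar m}=0$. Applying $\de_\nu\de_{\bar\nu}$ to the flatness equation now gives
$$\Phi_{\nu\bar\nu iq\bar j\bar l}=\sum_m(b_m)_{iq}\overline{(b_m)_{jl}}=\Big(\sum_m|\Phi_{\nu\bar m}|^2\Big)_{iq\bar j\bar l}.$$
So $c_\nu$ is biharmonic, hence constant on the fibre. This holds for every $x_0$ and every direction. Therefore the horizontal part of $\omega'$ is the pull-back of a $G$-invariant $(1,1)$-form $\beta_\W$ on $\W$.

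Let $W,W'$ be horizontal lifts of commuting fields, and let $T$ be vertical. The equation $d\omega'(W,W',T)=0$ gives $\omega'([W,W'],T)=T\omega'(W,W')=0$. So the horizontal distribution is integrable. Its leaves are local holomorphic sections on which $\omega'=\beta_\W$. Hence $\beta_\W$ is closed, and so is $\alpha=\omega'-\beta_\W$, whose kernel is the horizontal distribution.

The equality $\Phi_{\bar\nu iq\bar m}=0$ and flatness say that the Levi-Civita connections of the fibres form a holomorphic family. Shrink $U$ and trivialize $N$ by the fibrewise exponential map along a horizontal section. Then $\Phi_{i\bar j}$ depends only on $x$, and the zero section is horizontal. By \eqref{lift}, the horizontal lifts are real linear in $u$. So the horizontal sections over $U$ form a real vector space of dimension $2k$, on which $\alpha$ induces a constant symplectic form. Choose a symplectic basis and use its first half as a holomorphic frame. Then $u=v'+\tau(x)v''$ with $\tau$ holomorphic, and $\alpha=\sum dv_j'\wedge dv_j''$. As $\alpha$ is a positive $(1,1)$-form on the fibres, Riemann's bilinear relations give $\tau\in\mathfrak H_k$. Thus $\alpha=\alpha_\tau$.

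If $\omega_\W$ is the Bergman form, then $\beta_\W+t\omega_\W$ is a homogeneous \K\ form for large $t$. By Lemma \ref{ishi}, $\beta_\W$ has local potentials of logarithmic type.

\smallskip
\emph{Step 3: $\beta_\mc$ does not depend on $u$.}
Let $h$ be one of the $h_j$. Its curvature $\Theta$ is an invariant tensor on $N$, with trace-free values. It has components $\Theta_{i\bar j}=-(h^{-1}h_i)_{\bar j}$, and similarly for Greek indices. It vanishes on the fibres, that is, $h_{i\bar j}=h_{\bar j}h^{-1}h_i$. Choose the trivializations so that $\Phi_{i\bar j}=\delta_{ij}$ and $h=\mathrm{Id}$ over $x_0$. Differentiating, we get over $x_0$
$$h_{\nu i\bar j}=0,\qquad h_{\nu\bar\kappa i\bar j}=h_{\nu\bar j}h_{\bar\kappa i}+h_{\bar\kappa\bar j}h_{\nu i}.$$
The matrices $T_{\nu j}=h_{\nu\bar j}=-\Theta(W_\nu,\de_{\bar j})$ are antiholomorphic and bounded, hence constant. From $\Theta_{\nu\bar\kappa}=-h_{\nu\bar\kappa}+h_{\bar\kappa}h_\nu$ we obtain
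$$(\Theta_{\nu\bar\kappa})_{i\bar j}=[T_{\kappa i}^*,T_{\nu j}].$$
By \eqref{lift}, the bounded function $\Theta(W_\nu,\overline W_\kappa)$ differs from $\Theta_{\nu\bar\kappa}$ by a pluriharmonic function. So it is biharmonic, hence constant, and all these commutators vanish.

The $T_{\nu j}$ are therefore commuting normal matrices. Their span is normalized by the connected group $G_y$, which must then preserve each of their joint eigenspaces. By irreducibility they are scalar, and being trace-free they vanish. Thus $h^{-1}h_i$ is holomorphic in $(x,u)$, in any trivialization.

It follows that parallel transport from $u=0$ along the fibres $\C^k$, for the Chern connections of the $h_j$, is holomorphic in $(x,u)$. On each $\me\times\mc$ it is the transport along the flat leaves. We obtain a holomorphic trivialization $U\times\mc\times\C^k$ in which the flat leaves are as stated and the $h_j$ depend only on $x$. The form $\beta=\beta_\mc+\beta_\W$ is then defined on $U\times\mc$. It is positive, since it is the restriction of $\omega_S$ to $u=0$.
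\end{proof}

\section{The proof of Theorem \ref{main2}}\label{seccont}

Let $n=\dim M$; we may assume $n<\dim\tilde S$. In a holomorphic chart of $\tilde S$ write the submanifold as a graph $y=f(x)$, with $x\in\C^n$. Put $\xi=(x,f,f')$ and let $q=(q_\mu)_{\mu\geq1}$ be the list of the second derivatives of $f$. By the Gauss equation, the scalar curvature is a real analytic function of $\xi$ minus the squared norm of the second fundamental form. So it equals a given constant if and only if
\begin{equation}\label{gauss}
\sum_{\mu,\nu\geq1}a_{\mu\nu}(\xi,\bar\xi)\,q_\mu\bar q_\nu+\operatorname{Re}\sum_{\mu\geq1}b_\mu(\xi,\bar\xi)\,q_\mu+b_0(\xi,\bar\xi)=0 .
\end{equation}
The coefficients are real analytic and independent of $f$, and $(a_{\mu\nu})$ is positive definite.

\begin{lem}\label{radius}
Let $\mathcal K$ be a compact set of values of $\xi$. For every small $\delta>0$ there is $r>0$ with the following property. Each holomorphic germ $f$ at $x_0$ which solves \eqref{gauss} and has $\xi(x_0)\in\mathcal K$ extends to the ball $|x-x_0|<r$, and on this ball the components of $\xi-\xi(x_0)$ are bounded by $\delta$.
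\end{lem}

\begin{proof}
All constants will be uniform for $\xi(x_0)\in\mathcal K$. After a linear change of $q$, bounded together with its inverse, we may assume that $a_{\mu\nu}=\delta_{\mu\nu}$ at $\xi(x_0)$. Put $\eta=\xi-\xi(x_0)$ and $q_0=1$. Then \eqref{gauss} becomes
\begin{equation}\label{gauss2}
\sum_{\mu\geq1}|q_\mu|^2=\sum_{\mu,\nu\geq0}\sum_{I,J}c_{\mu\nu IJ}\,\eta^Iq_\mu\,\overline{\eta^Jq_\nu}.
\end{equation}
For small $\delta$ the sum $\sum|c_{\mu\nu IJ}|\delta^{|I|+|J|}$ is at most a constant $C$, and its part with $\mu,\nu\geq1$ is at most $1/2$.

Restrict to a line $x=x_0+rte$, with $|e|=1$. For a power series $\phi=\sum\phi_jt^j$ put
$$|\phi|_N=\sum_{j\leq N}|\phi_j|,\qquad\|\phi\|_N=\Big(\sum_{j\leq N}|\phi_j|^2\Big)^{1/2}.$$
Then $\|\phi\psi\|_N\leq|\phi|_N\|\psi\|_N$. We show by induction on $N$ that, for a suitable $r$, $|\eta_i|_N\leq\delta$ for all $i$. This is clear for $N=0$.

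Assume it for $N$ and put $T^2=\sum_{\mu\geq1}\|q_\mu\|_N^2$. Add the coefficients of $t^j\bar t^j$ in \eqref{gauss2} for $j\leq N$. The Cauchy--Schwarz inequality gives
$$T^2\leq\tfrac12T^2+C(T+1).$$
So $T$ is bounded independently of $N$ and $r$. Since $d\eta/dt=r(e,f'e,f''e)$, we get $\|d\eta_i/dt\|_N\leq C_1r$, with $C_1$ independent of $N$ and $r$. Hence
$$|\eta_i|_{N+1}\leq\Big(\sum_{j\geq1}j^{-2}\Big)^{1/2}C_1r\leq2C_1r,$$
and $r=\delta/(2C_1)$ closes the induction.

The homogeneous part of degree $j$ of $\eta_i$ is thus bounded by $\delta(|x-x_0|/r)^j$. So the homogeneous expansion converges locally uniformly on the ball, and by the estimate on lines its sum is bounded by $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Consider the set of germs of $n$-dimensional complex submanifolds of $\tilde S$ with the given constant scalar curvature. With the sheaf topology, its components are Hausdorff complex manifolds immersed in $\tilde S$. Give them the induced metric. Let $\iota(p)$ be the germ defined by $\varphi$ at $p$, and let $\hat M$ be the component containing $\iota(M)$.

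Let $c:[0,T)\to\hat M$ be a unit speed geodesic, with $T<\infty$. Its image in $\tilde S$ is relatively compact. So the tangent spaces of $\hat M$ along $c$ stay in a compact subset of the Grassmann bundle, which is covered by finitely many sets $\mathcal K$ as in Lemma \ref{radius}. By the lemma, the closed balls of $\hat M$ with centre $c(t)$ and some fixed radius are compact. Hence $c$ extends past $T$, and $\hat M$ is complete.
\end{proof}

\section{The proofs of Theorem \ref{main1} and of its corollaries}\label{secproofs}

We write $\alpha,\beta$ also for the pull-backs to $M$ of the forms of Proposition \ref{structure}. Locally $\alpha=\ddb R$ and $\beta=\ddb L$, with $R$ of rational type and $L$ of logarithmic type. Equation \eqref{krs} says that
$$\big(\log\det(g_{i\bar j})+\lambda L\big)+\big(X(R+L)+\lambda R\big)$$
is pluriharmonic. The first bracket is of logarithmic type and the second of rational type. By Theorem \ref{trans}(i) both are pluriharmonic, and by Theorem \ref{trans}(ii) so is $XL$. Therefore
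\begin{equation}\label{separated}
\rho=\lambda\beta,\qquad L_X\beta=0,\qquad L_X\alpha=-\lambda\alpha .
\end{equation}

For $\lambda\neq0$ these equations determine the local structure. We identify $\pi^{-1}(U)$ with $(U\times\mc)\times\R^{2k}$ by means of the real coordinates $v$ of \eqref{alpha}.

\begin{prop}\label{local}
Let $\lambda\neq0$. Locally, $\varphi$ is an open embedding into $B\times A$, where $B\subset U\times\mc$ is a complex submanifold and $A\subset\R^{2k}$ is an affine subspace such that $\{b\}\times A$ is complex for every $b\in B$. With the induced metric, $B\times A$ is a semi-flat soliton.
\end{prop}

\begin{proof}
Let $\mu=\omega^{-1}\alpha$, a self-adjoint endomorphism of $T^{1,0}M$ with $0\leq\mu\leq1$. By \eqref{separated}, the local flow of $X$ pulls $\omega$ back to $\beta+e^{-\lambda t}\alpha$ and preserves $\rho$. So $\log\det(1+\sigma\mu)$ is pluriharmonic for all small real $\sigma$. Hence $\tr P(\mu)$ is pluriharmonic for every polynomial $P$.

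On the dense open set where the distinct eigenvalues $\mu_i$ have locally constant multiplicities $m_i$, this gives
$$\sum_im_i\big(P'(\mu_i)\Delta\mu_i+P''(\mu_i)|\nabla\mu_i|^2\big)=0 .$$
At a given point choose $P$ with $P'(\mu_i)=0$ and $P''(\mu_i)=1$ for all $i$. We get $\nabla\mu_i=0$, so $\tr\mu$ is constant. By \eqref{separated},
$$0=X(\tr\mu)=-\lambda\tr(\mu-\mu^2).$$
Thus $\mu$ is a projection of constant rank $r$, and $TM=\ker\alpha\oplus\ker\beta$.

Write $\varphi=(\varphi_0,v)$. The ambient forms are semipositive, so $\ker\beta=\ker d\varphi_0$ and $\ker\alpha=\ker dv$. Hence $M$ is locally open in $B\times A$, where $B$ is the image of the holomorphic map $\varphi_0$ and $A$ is the image of $v$. For the moment $A$ is only a real submanifold of dimension $2r$.

If $n=\dim M$, then $\omega^n=\binom nr\alpha^r\wedge\beta^{n-r}$. So in holomorphic coordinates adapted to the submersion $\varphi_0:M\to B$, the determinant of $g$ is the determinant of the fibre metric times a function on $B$. The Ricci form of a fibre is therefore the restriction of $\rho=\lambda\beta$, which is zero. The fibres are complex submanifolds of Euclidean spaces, so by the Gauss equation they are totally geodesic. Thus we may take for $A$ an affine subspace.

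Choose an origin in $A$ and a symplectic basis of its direction. The basis vectors are holomorphic sections of $B\times\C^k$. As in Step 2 of Proposition \ref{structure}, they identify $B\times A$ with $B\times\C^r$ and $\omega$ with $\beta|_B+\alpha_{\tau_B}$, for a holomorphic map $\tau_B:B\to\mathfrak H_r$. The equation $\rho=\lambda\beta$ is then \eqref{twisted}.
\end{proof}

For $\lambda=0$, \eqref{separated} only says that $g$ is Ricci-flat and $X$ is Killing. We deal with this case in two lemmas, after two remarks.

First, \emph{a flat complex submanifold of $S$ lies in a flat leaf}. Indeed, in flat coordinates $(R-|z|^2)+L$ is pluriharmonic, so $\beta=0$ on the submanifold by Theorem \ref{trans}(i).

Secondly, let $M$ be complete and Ricci-flat, with a holomorphic isometry into $\me\times\mc$. The translations of $\me$ act cocompactly. So Lemma \ref{radius} and the Cauchy estimates bound the injectivity radius of $M$ from below, and bound all the derivatives of the curvature and of the immersion. By Cheeger--Gromov compactness, for any points $p_i\in M$ a subsequence of $(M,p_i)$ converges smoothly to a complete Ricci-flat \K\ manifold $M_\infty$. After translations, the immersions converge to a holomorphic isometry $M_\infty\to\me\times\mc$.

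The first lemma adapts the arguments of Hulin \cite{H2} in the compact case and of Arezzo, Li and Loi \cite{ALL} in the non-compact case.

\begin{lem}\label{noflag}
No complete Ricci-flat \K\ manifold $M$ of dimension $n>0$ admits a holomorphic isometry into $\mc$.
\end{lem}

\begin{proof}
Suppose that $M$ is not compact, and let $p_i$ tend to infinity along a ray. Then $M_\infty$ contains a line. By the splitting theorem \cite{CG} it has a non-zero parallel field $T$, and $T,JT$ span flat complex curves in $\mc$. This contradicts the first remark.

Suppose that $M$ is compact, hence projective. By \eqref{betaC}, the metric has the potential $\sum c_j\log|F_j|^2$, where the $F_j$ are now holomorphic maps from $M$ to projective spaces. Fix $p\in M$ and coordinates $w$ near $p$, and put
$$x_i(z)=\frac{\de}{\de\bar w_i}\Big|_{w=p}\sum_jc_j\log\langle F_j(z),F_j(w)\rangle .$$
These are rational functions on $M$, with $\de x_i/\de z_l=g_{l\bar i}(z,\bar p)$ near $p$. Ricci-flatness gives $\det g_{l\bar i}(z,\bar w)=\phi(z)\overline{\phi(w)}$ with $\phi$ holomorphic. So $x=(x_1,\dots,x_n)$ pulls the Euclidean volume form back to a positive constant multiple of $\omega^n$. This holds near $p$, and by analyticity wherever $x$ is regular. But $x$ is dominant, so its image has infinite volume, whereas $M$ has finite volume.
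\end{proof}

The second lemma uses an idea from Li's work on functions of linear growth \cite{Li2}. We need two facts about a complete non-compact manifold with non-negative Ricci curvature. Bounded harmonic functions are constant \cite{Ya}. The averages of a bounded subharmonic function over concentric balls tend to its supremum as the radius tends to infinity \cite{Li1}.

\begin{lem}\label{ricciflat}
Let $M$ be a complete Ricci-flat \K\ manifold of dimension $n>0$ with a holomorphic isometry into $\me\times\mc$. Then the $\mc$-component is constant, and the $\me$-component $u$ takes values in an $n$-dimensional affine subspace.
\end{lem}

\begin{proof}
We may assume that $M$ is simply connected. By Lemma \ref{noflag}, $u$ is not constant, so $M$ is not compact. For $p\in M$ consider the Hermitian form $H_p(\ell)=|d(\ell\circ u)|_p^2$ on $\me^*$. For each $\ell$ it is a bounded function of $p$, and it is subharmonic by Bochner's formula. So the averages of $H_p$ over large balls tend to a Hermitian form $H$ with $H_p\leq H$ for all $p$. The averages of $\tr(H-H_p)\geq0$ tend to zero, so $H_{p_i}\to H$ for some sequence $p_i$. Let $r\leq n$ be the rank of $H$. The elements of $\ker H$ are constant on $M$, so $u$ takes values in an affine subspace of dimension $r$.

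On the limit $M_\infty$ of $(M,p_i)$, every function $|d(\ell\circ u)|^2$ attains its maximum at the base point. By the maximum principle and Bochner's formula, $du$ is parallel there, of rank $r$. The level sets of $u$ in $M_\infty$ are then complete Ricci-flat manifolds of dimension $n-r$, immersed in $\mc$. Lemma \ref{noflag} gives $r=n$. So $M_\infty$ is flat and lies in a flat leaf, and $u$ is a local isometry on it.

Return to $M$ and regard $u$ as a map to $\C^n$. Write $du_1\wedge\dots\wedge du_n=\phi\,\Psi$, where $\Psi$ is a parallel holomorphic $n$-form, normalized so that $|\phi|^2=(u^*\omega_\me)^n/\omega^n$. Then $\phi$ is holomorphic, $|\phi|\leq1$ and $|\phi(p_i)|\to1$. Hence $|\phi|\equiv1$. Since $u^*\omega_\me\leq\omega$, it follows that $u^*\omega_\me=\omega$, so the $\mc$-component is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (iii) follows from Proposition \ref{local}, because the sets $v=\mathrm{const}$ are orthogonal to the flat leaves.

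Let $\lambda\geq0$. By \eqref{separated} and Proposition \ref{local}, the Ricci eigenvalues of $g$ are constant and belong to $\{0,\lambda\}$. So Theorem \ref{main2} gives a complete continuation $\hat\varphi:\hat M\to S$. By analyticity $\hat M$ has the same Ricci eigenvalues, so its Ricci curvature is non-negative. The bounded holomorphic map $\pi\circ\hat\varphi$ is therefore constant \cite{Ya}, and $\hat\varphi(\hat M)$ lies in a fibre $\me\times\mc$. For $\lambda=0$, Lemma \ref{ricciflat} now gives (i).

Let $\lambda>0$. By Proposition \ref{local}, an open subset of $M$ is open in a \K\ product $A\times B$, where $A\subset\me$ is affine and $B\subset\mc$ is KE with constant $\lambda$. If $B$ is a point, put $\hat B=B$. Otherwise let $f:\hat B\to\mc$ be the complete continuation of $B$. It is KE by analyticity and compact by Myers' theorem. Taking germs gives a local isometry from $A\times\hat B$ to the manifold of germs $\hat M$, and it is surjective because $A\times\hat B$ is complete. So every germ of $\varphi$ is a germ of $\mathrm{id}\times f$. This proves (ii).
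\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For $\lambda=0$ apply Theorem \ref{main1}(i). For $\lambda\neq0$, observe that $\alpha=\omega_\me$ and $\beta=\omega_{S_0}$. So we can take $\tau$ constant and $v$ equal to the projection to $\me$, and Proposition \ref{local} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
If $k=0$, then $\beta=\omega$, and if $S$ is flat, then $\beta=0$. In both cases $g$ is KE by \eqref{separated}.

Conversely, let $k>0$ and let $S$ be non-flat. If $\mc$ is not a point, it contains a round $\CP^1$, namely an orbit of a root subgroup $\mathrm{SU}(2)$. Then $\me\times\CP^1\subset S$ is a non-trivial soliton.

If $\mc$ is a point, then $\W$ is not, and $\beta$ is a $G$-invariant \K\ form on $\W$. The form $\sigma=-\ddb\log\det\im\tau$ is semipositive. It is globally defined and $G$-invariant, being the difference of the Ricci forms of $\beta$ and of $\omega_S$. Let $\sum c_j\log R_j$ be a local potential of $\beta$, and choose $t>0$ outside the $\Q$-span of the $c_j$.

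Like every homogeneous \K\ form on $\W$, the form $\beta+t\sigma$ is invariant under a simply transitive split solvable group $T$ of biholomorphisms (\cite{Do}; see also the proof of Theorem 4 in \cite{DIL}). For $\psi\in T$ near the identity, the function
$$\sum_jc_j\log\frac{\psi^*R_j}{R_j}-t\log\frac{\psi^*\det\im\tau}{\det\im\tau}$$
is pluriharmonic. By Theorem \ref{trans}(i) and analyticity, $T$ preserves $\beta$ and $\sigma$ separately.

The Lie algebra of $T$ is a normal $j$-algebra, so it has a non-abelian $j$-invariant subalgebra of dimension two \cite{PS}. The corresponding orbit is a complex curve $B\subset\W$. On it $\beta$ has constant negative curvature and $\sigma$ is a constant non-negative multiple of $\beta$. So \eqref{twisted} holds on $B$ with some $\lambda<0$, and $\pi^{-1}(B)$ is locally a semi-flat soliton. Its Ricci tensor has both eigenvalues $0$ and $\lambda$, so it is not trivial.
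\end{proof}

\end{document}
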